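\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\K}{\mathbb K}
\newcommand{\ot}{\otimes}
\newcommand{\tU}{\widetilde U}
\newcommand{\tB}{\widetilde B}
\DeclareMathOperator{\diag}{diag}

\title[Drinfel'd doubles and the natural module]
{Two-Parameter Quantum Groups as Drinfel'd Doubles:\\
A Proof from the Natural Module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, 16T05, 16T20}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benkart and Witherspoon that
$U_{r,s}(\mathfrak{gl}_n)$ and $U_{r,s}(\mathfrak{sl}_n)$ are Drinfel'd
doubles, for any field and any nonzero parameters $r\ne s$. The Hopf pairing
is read off from $2\times2$ blocks of the natural module. The argument needs
no presentation of the Borel subalgebras and no triangular decomposition,
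and it never evaluates the pairing on a Serre relation.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the two-parameter quantum groups
$\tU=U_{r,s}(\mathfrak{gl}_n)$ and $U=U_{r,s}(\mathfrak{sl}_n)$, which go
back to Takeuchi \cite{T}. Benkart and Witherspoon
\cite[Lemma 2.2, Theorem 2.7]{BW1} showed that each of them is the Drinfel'd
double of its two Borel subalgebras with respect to an explicit pairing. We
reprove both the existence of the pairing (Lemma \ref{pairing}) and the
isomorphism with the double (Theorem \ref{main}) in their full generality.

The difficulty lies in showing that the pairing is well defined. The direct
approach is to check it against the relations of the Borel subalgebras. One
must then also know that there are no further relations, and this is not
evident for subalgebras of an algebra given by a presentation. We avoid both
tasks. Pairing with a generator of one Borel subalgebra should give a matrix
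entry of a one- or two-dimensional representation of the other. These
representations occur in the natural $\tU$-module, twisted by characters, so
they respect \emph{all} relations of the subalgebras, whatever those are.
This gives the pairing. Four commutation rules in the double then produce an
inverse to the multiplication map. In particular, the factorization of $\tU$
into its Borel subalgebras is a conclusion of the proof.

Several proofs are in the literature. In \cite{BW1}, and in the extension to
other classical types by Bergeron, Gao, and Hu \cite{BGH}, the form is
evaluated on the Serre relations word by word. Closest to ours is the proof
of Pei, Hu, and Rosso \cite[\S2]{PHR}, which follows the method of
\cite[Chap.~6]{Ja}. It maps a Borel algebra without Serre relations into the
dual of the opposite one, shows that the Serre elements go to zero, and then
invokes the presentation of the Borel subalgebra. Alternatively, one can pair
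abstractly presented algebras, checking that their relations lie in the
radical, and then find a presentation of the double \cite{KRT}. Masuoka
\cite{M} dispenses with individual Serre relations by developing cocycle
deformations for pre-Nichols algebras. Martin and Tsymbaliuk \cite{MT} obtain
the pairing for generic parameters by twisting the one-parameter pairing.

We borrow from \cite{Ja,PHR} the device of mapping into the dual algebra.
Testing a coideal only against generators is standard (see \cite{KRT}), as is
combining a one-sided inverse with a spanning argument (see
\cite[Prop.~2.4]{M}). Pairings defined by matrix coefficients are familiar
from \cite{RTF}, and the natural module is the one studied in \cite{BW2}.
Our contribution is to use this module in \emph{both} variables of the
pairing, in place of any information about the relations. The price is that
the proof, as written, is specific to type A.

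The only result we quote is the general construction of the double. The Hopf
structure of $\tU$ is presupposed by the statement of the theorem, and hence
by every proof of it; for completeness, its routine verification is recorded
in Section 3. The field $\K$ is arbitrary, and $r$ and $s$ may be roots of
unity.

\section{Preliminaries}

Fix $n\ge2$ and distinct elements $r,s\in\K^\times$. The indices $i,j$ range
over $1,\dots,n-1$. Let $G$ be the free abelian group on
$a_1,\dots,a_n,b_1,\dots,b_n$, and put $\omega_j=a_jb_{j+1}$ and
$\omega_j'=a_{j+1}b_j$. Define characters $\lambda_1,\dots,\lambda_n$ and
$\chi_j$ of $G$ by
\[
\lambda_k(a_l)=r^{\delta_{k,l}},\qquad \lambda_k(b_l)=s^{\delta_{k,l}},
\qquad \chi_j=\lambda_j\lambda_{j+1}^{-1}.
\]
The algebra $\tU$ is generated by the group algebra $\K G$ and elements
$e_j,f_j$, subject to
\begin{itemize}
\item[(U1)] $ge_j=\chi_j(g)\,e_jg$ and $gf_j=\chi_j(g)^{-1}f_jg$ for $g\in G$,
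\item[(U2)] $[e_i,f_j]=\delta_{i,j}(\omega_i-\omega_i')/(r-s)$,
\item[(U3)] $[e_i,e_j]=[f_i,f_j]=0$ for $|i-j|>1$,
\item[(U4)] $e_i^2e_{i+1}-(r+s)e_ie_{i+1}e_i+rs\,e_{i+1}e_i^2=0$ and\\
$e_ie_{i+1}^2-(r+s)e_{i+1}e_ie_{i+1}+rs\,e_{i+1}^2e_i=0$ for $i<n-1$,
\item[(U5)] the relations (U4) with $f,r^{-1},s^{-1}$ in place of $e,r,s$.
\end{itemize}
Together with the group law of $G$, these are the relations (R1)--(R7) of
\cite{BW1}. We use the same letter for an element of $G$ and its image in
$\tU$, without assuming that $G$ embeds. The Hopf structure makes each
$g\in G$ group-like, with
\begin{equation}\label{cop}
\Delta(e_j)=e_j\ot1+\omega_j\ot e_j,\qquad
\Delta(f_j)=1\ot f_j+f_j\ot\omega_j'.
\end{equation}
Thus $\varepsilon(e_j)=\varepsilon(f_j)=0$, $S(e_j)=-\omega_j^{-1}e_j$, and
$S(f_j)=-f_j(\omega_j')^{-1}$.

Consider the subgroups
\[
T=\langle\omega_1,\dots,\omega_{n-1},a_n\rangle,\qquad
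T'=\langle\omega_1',\dots,\omega_{n-1}',b_n\rangle.
\]
Since $a_j=\omega_jb_{j+1}^{-1}$ and $b_j=\omega_j'a_{j+1}^{-1}$, the $2n$
listed elements generate $G$. They therefore form a basis, and
$G=T\times T'$. The letters $t,t'$ always denote elements of $T,T'$
respectively. From the definitions,
\begin{equation}\label{sym}
\chi_i(\omega_j)
=r^{\delta_{i,j}-\delta_{i+1,j}}s^{\delta_{i,j+1}-\delta_{i,j}}
=\chi_j(\omega_i')^{-1}.
\end{equation}
Hence there is a unique bicharacter $\beta:T'\times T\to\K^\times$ with
\begin{equation}\label{beta}
\beta(\omega_j',t)=\chi_j(t),\qquad
\beta(t',\omega_j)=\chi_j(t')^{-1},\qquad \beta(b_n,a_n)=1.
\end{equation}

Let $C_+\subset\tU$ be the span of $T$ and the $e_j$, and let $C_-$ be the
span of $T'$ and the $f_j$. These are subcoalgebras, and the subalgebras
$\tB_\pm$ that they generate are Hopf subalgebras. Let $B_+$ be the Hopf
subalgebra generated by the $e_j,\omega_j^{\pm1}$, and $B_-$ the one
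generated by the $f_j,(\omega_j')^{\pm1}$. By definition, $U$ is the
subalgebra generated by $B_+$ and $B_-$.

Put $c=(s-r)^{-1}$, and write $E_{k,l}$ for the matrix units.

\begin{lemma}\label{reps}
{\rm(i)} Every character $\theta$ of $T$ or of $T'$ extends to an algebra
homomorphism $\tU\to\K$ that vanishes on all $e_j$ and $f_j$.

{\rm(ii)} For each $j$ there are algebra homomorphisms
\begin{align*}
\rho_j&:\tB_+\to M_2(\K), & t&\mapsto\diag(\chi_j(t),1), &
e_i&\mapsto c\,\delta_{i,j}E_{1,2},\\
\rho_j'&:\tB_-\to M_2(\K), & t'&\mapsto\diag(\chi_j(t')^{-1},1), &
f_i&\mapsto c\,\delta_{i,j}E_{1,2}.
\end{align*}
\end{lemma}

\begin{proof}
(i) Using the above basis, extend $\theta$ to $G$ so that
$\theta(\omega_j)=\theta(\omega_j')$ for all $j$. On sending $e_j$ and $f_j$
to $0$, each of (U1)--(U5) becomes $0=0$. Call the resulting one-dimensional
module $\K_\theta$.

(ii) The natural module $V=\K^n$ is defined by
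\[
g\mapsto\diag(\lambda_1(g),\dots,\lambda_n(g)),\qquad
e_i\mapsto E_{i,i+1},\qquad f_i\mapsto E_{i+1,i}.
\]
Here (U1) is clear, both sides of (U2) act as
$\delta_{i,j}(E_{i,i}-E_{i+1,i+1})$, and every monomial in (U3)--(U5) acts as
zero.

Take $\theta=\lambda_{j+1}^{-1}|_T$. On $V\ot\K_\theta$, the element $e_i$
still acts as $E_{i,i+1}$, while the action of $t$ is multiplied by
$\theta(t)$. So $\tB_+$ acts by upper triangular matrices, and the block in
rows and columns $j,j+1$ is a representation of $\tB_+$. Conjugating it by
$\diag(c,1)$ gives $\rho_j$.

Likewise, for $\theta=\lambda_j^{-1}|_{T'}$, the algebra $\tB_-$ acts on
$\K_\theta\ot V$ by lower triangular matrices, with $f_i$ acting as
$E_{i+1,i}$. The block in rows and columns $j+1,j$, taken in that order and
conjugated by $\diag(c,1)$, is $\rho_j'$.
\end{proof}

\section{Drinfel'd doubles}

A \emph{skew pairing} of bialgebras $H_+$ and $H_-$ is a bilinear form on
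$H_-\times H_+$ such that, for $x,w\in H_+$ and $y,z\in H_-$,
\begin{align}
(1,x)&=\varepsilon(x), & (yz,x)&=\sum(y,x_{(1)})(z,x_{(2)}),\label{P1}\\
(y,1)&=\varepsilon(y), & (y,xw)&=\sum(y_{(2)},x)(y_{(1)},w).\label{P2}
\end{align}
This is the same as a Hopf pairing of $H_+$ with the coopposite of $H_-$.
In the notation of \cite{BW1}, our $\tB_+$ and $\tB_-$ are $\tB$ and
$(\tB')^{\mathrm{coop}}$, and the values below are those of
\cite[(2.3)]{BW1}.

\begin{lemma}\label{pairing}
There is a unique skew pairing of $\tB_+$ and $\tB_-$ such that
\begin{equation}\label{values}
(t',t)=\beta(t',t),\qquad (f_i,e_j)=c\,\delta_{i,j},\qquad
(t',e_j)=(f_j,t)=0.
\end{equation}
It restricts to a skew pairing of $B_+$ and $B_-$.
\end{lemma}

\begin{proof}
The last assertion is immediate, and uniqueness holds because the
subcoalgebras $C_\pm$ generate $\tB_\pm$. For existence, let $F$ be the free
algebra on symbols $[t']$ $(t'\in T')$ and $[f_j]$. Make it a bialgebra with
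each $[t']$ group-like and
$\Delta[f_j]=1\ot[f_j]+[f_j]\ot[\omega_j']$. Erasing brackets gives a
surjective bialgebra map $\pi:F\to\tB_-$, with kernel $I$, say.

We first pair $F$ with $\tB_+$. Let $\phi[t']:\tB_+\to\K$ be the homomorphism
that Lemma \ref{reps}(i) attaches to $\beta(t',\cdot)$, and let $\phi[f_j]$
be the upper right entry of $\rho_j$. Extend $\phi$ to an algebra
homomorphism from $F$ to the convolution algebra $\tB_+^{\,*}$, and set
$(y,x)=\phi(y)(x)$. This form satisfies \eqref{P1} and takes the values
\eqref{values} on the symbols. Moreover,
\[
\rho_j(x)=\begin{pmatrix}([\omega_j'],x)&([f_j],x)\\0&\varepsilon(x)\end{pmatrix},
\]
since corresponding diagonal entries are homomorphisms that agree on $C_+$.
As $\rho_j$ and $\phi[t']$ are homomorphisms, \eqref{P2} holds when $y$ is a
symbol. It also holds for $y=1$. If it holds for $y$ and $z$, then
$(yz,1)=\varepsilon(yz)$ and
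\begin{align*}
(yz,xw)&=\sum(y,x_{(1)}w_{(1)})(z,x_{(2)}w_{(2)})\\
&=\sum(y_{(2)},x_{(1)})(y_{(1)},w_{(1)})(z_{(2)},x_{(2)})(z_{(1)},w_{(2)})\\
&=\sum(y_{(2)}z_{(2)},x)(y_{(1)}z_{(1)},w).
\end{align*}
So \eqref{P2} holds for all $y\in F$.

It remains to show that $(I,\tB_+)=0$. By \eqref{P1} and \eqref{cop}, the
maps
\[
y\mapsto(y,t)\qquad\text{and}\qquad
y\mapsto\begin{pmatrix}(y,\omega_j)&(y,e_j)\\0&(y,1)\end{pmatrix}
\]
are algebra homomorphisms on $F$. Comparing values on the symbols shows that
both factor through $\pi$. Indeed, the first is $\pi$ followed by the
homomorphism that Lemma \ref{reps}(i) attaches to $\beta(\cdot,t)$, and the
second is $\rho_j'\circ\pi$. Therefore $(I,C_+)=0$. Now
\[
\Delta(I)\subseteq\ker(\pi\ot\pi)=I\ot F+F\ot I,
\]
so by \eqref{P2} the elements of $\tB_+$ orthogonal to $I$ are closed under
multiplication. Hence $(I,\tB_+)=0$, and the form descends to
$\tB_-\times\tB_+$.
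\end{proof}

We recall the construction of the double (\cite[3.2]{Jo}, \cite{DT}). Suppose
$H_+$ and $H_-$ are skew-paired Hopf algebras with bijective antipodes. (Our
antipodes are bijective, since $S^2$ rescales the generators.) Then the tensor
product coalgebra $H_+\ot H_-$ is a Hopf algebra $D(H_+,H_-)$ in which
$x\mapsto\check x=x\ot1$ and $y\mapsto\check y=1\ot y$ are algebra
homomorphisms, $\check x\check y=x\ot y$, and
\begin{equation}\label{double}
\check y\check x=\sum(S(y_{(1)}),x_{(1)})\,(y_{(3)},x_{(3)})\;
x_{(2)}\ot y_{(2)}.
\end{equation}
By \eqref{P1},
$\sum(y_{(1)},x_{(1)})(S(y_{(2)}),x_{(2)})=\varepsilon(y)\varepsilon(x)$.
So \eqref{double} yields the familiar rule
\begin{equation}\label{cross}
\sum(y_{(1)},x_{(1)})\,\check y_{(2)}\check x_{(2)}
=\sum(y_{(2)},x_{(2)})\,\check x_{(1)}\check y_{(1)}.
\end{equation}

\begin{theorem}\label{main}
The map $\mu(x\ot y)=xy$ is an isomorphism of Hopf algebras
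$D(\tB_+,\tB_-)\to\tU$. It restricts to an isomorphism $D(B_+,B_-)\to U$.
\end{theorem}

\begin{proof}
Write $D=D(\tB_+,\tB_-)$. For $y\in\{t',f_j\}$ and $x\in\{t,e_i\}$, the rule
\eqref{cross} reads
\begin{align*}
\check t'\,\check t&=\check t\,\check t', &
\chi_i(t')^{-1}\,\check t'\check e_i&=\check e_i\check t',\\
\check f_j\check t&=\chi_j(t)\,\check t\check f_j, &
\check f_j\check e_i+c\,\delta_{i,j}\check\omega_j'
&=\check e_i\check f_j+c\,\delta_{i,j}\check\omega_i.
\end{align*}
The first identity shows that $tt'\mapsto\check t\check t'$ is a homomorphism
from $G=T\times T'$ to the units of $D$. The other three are (U2) and the
cases of (U1) that involve $t'$ with $e_i$, or $t$ with $f_j$. The remaining
cases of (U1) for $g\in T\cup T'$, and all of (U3)--(U5), are identities in
$\tB_+$ or in $\tB_-$, so they too hold in $D$. Since $T\cup T'$ generates
$G$, we obtain an algebra homomorphism $\psi:\tU\to D$ with
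$\psi(x)=\check x$ for $x\in C_+$ and $\psi(y)=\check y$ for $y\in C_-$.
These formulas extend by multiplicativity to $\tB_+$ and $\tB_-$, so
\[
\psi\mu(x\ot y)=\psi(x)\psi(y)=x\ot y.
\]

On the other hand, $C_+$ and $C_-$ generate $\tU$, and
$C_-C_+\subseteq C_+C_-$ by (U1), (U2), and the commutativity of $G$. Moving
the factors from $C_-$ to the right in any product gives $\tU=\tB_+\tB_-$.
Thus $\mu$ is surjective. As $\psi\mu$ is the identity, $\mu$ is bijective
with inverse $\psi$, and so it is an algebra isomorphism. It is a coalgebra
map because the multiplication of $\tU$ is one. Hence it is an isomorphism of
Hopf algebras.

Finally, \eqref{double} shows that $D(B_+,B_-)$ is the Hopf subalgebra
$B_+\ot B_-$ of $D$. It is generated by $B_+\ot1$ and $1\ot B_-$, so $\mu$
carries it onto $U$.
\end{proof}

\section{The Hopf structure}

Here we verify the standing fact that \eqref{cop} makes $\tU$ a Hopf algebra.
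Nothing in this section is new; compare \cite{T} and \cite[\S2]{PHR}.

If only (U1) is imposed, the formulas for $\Delta,\varepsilon,S$ visibly
respect the relations and define a Hopf algebra. An element $u$ of it with
$\Delta(u)=u\ot g+h\ot u$ for some $g,h\in G$ generates a Hopf ideal, because
$\varepsilon(u)=0$ and $S(u)=-h^{-1}ug^{-1}$. So it suffices to see that the
relators of (U2)--(U5) have this form.

For (U2), identity \eqref{sym} says that $\omega_i\ot e_i$ commutes with
$f_j\ot\omega_j'$. It follows that the relator $u$ satisfies
$\Delta(u)=u\ot\omega_j'+\omega_i\ot u$. For $|i-j|>1$ we have
$\chi_j(\omega_i)=\chi_i(\omega_j)=1$, so $u=[e_i,e_j]$ satisfies
$\Delta(u)=u\ot1+\omega_i\omega_j\ot u$.

For (U4), put $[x,y]_q=xy-qyx$ and $z=[e_i,e_{i+1}]_s$. The two relators are
$u=[e_i,z]_r$ and $v=[z,e_{i+1}]_r$. Using $\chi_i(\omega_i)=rs^{-1}$,
$\chi_{i+1}(\omega_i)=s$, and $\chi_i(\omega_{i+1})=r^{-1}$, we find
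\[
\Delta(z)=z\ot1+\omega_i\omega_{i+1}\ot z
+(1-r^{-1}s)\,e_i\omega_{i+1}\ot e_{i+1}.
\]
Each of $\Delta(u)$ and $\Delta(v)$ is then a sum of six $r$-brackets, of
which two vanish and two cancel. The cancelling terms are
$\pm(1-rs^{-1})e_i\omega_i\omega_{i+1}\ot z$ for $u$, and
$\pm(1-rs^{-1})z\omega_{i+1}\ot e_{i+1}$ for $v$. What remains is
\[
\Delta(u)=u\ot1+\omega_i^2\omega_{i+1}\ot u,\qquad
\Delta(v)=v\ot1+\omega_i\omega_{i+1}^2\ot v.
\]
The calculations for the relators in the $f_j$ are obtained from these by
replacing $e,\omega,r,s$ with $f,\omega',s^{-1},r^{-1}$ and exchanging the
tensor factors.

\end{document}
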